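\documentclass[12pt,reqno]{amsart}
\usepackage[a4paper, hmargin={2.7cm,2.7cm},vmargin={3.3cm,3.3cm}]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\Id}{\mathbf{I}}
\newcommand{\ve}{\varepsilon}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\dist}{dist}

\title{Sharp lower frame bounds and Beurling density}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that a reproducing kernel Hilbert space whose kernel is bounded above and below on the diagonal has a sampling set of every uniform Beurling density $\rho>1$ and an interpolation set of every uniform Beurling density $0<\rho<1$. No localization of the kernel is required. The lower frame or Riesz bound of the normalized kernels can be any number smaller than $(\sqrt{\rho}-1)^2$, and this threshold is optimal for every $\rho$. For weakly localized kernels, we also show that every frame contains a subframe whose upper density is arbitrarily close to one, again with a sharp lower bound. These results strengthen theorems of Bownik and van Velthoven, and they apply to exponential systems on sets of finite measure, to Gabor systems and to coherent systems. The main tool is a restricted invertibility theorem that controls the number of selected indices in all blocks of a partition at once.
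\end{abstract}

\maketitle

\section{Introduction}
Consider a closed subspace $\cH\subseteq L^2(\R^d)$ with reproducing kernels $k_x\in\cH$, meaning that $f(x)=\langle f,k_x\rangle$ for $f\in\cH$ and $x\in\R^d$. Write $k(x,y)=\langle k_y,k_x\rangle$. A countable system $\{g_i\}_{i\in I}$ in $\cH$ is a \emph{frame} with bounds $0<A\le B<\infty$ if
\[
A\|f\|^2\le\sum_{i\in I}|\langle f,g_i\rangle|^2\le B\|f\|^2,\qquad f\in\cH,
\]
and it is a \emph{Riesz sequence} with these bounds if
\[
A\|c\|^2\le\Big\|\sum_{i\in I}c_ig_i\Big\|^2\le B\|c\|^2,\qquad c\in\ell^2(I).
\]
The sets $\Lambda\subseteq\R^d$ for which $\{k_\lambda\}_{\lambda\in\Lambda}$ is a frame, respectively a Riesz sequence, are the \emph{sampling sets}, respectively the \emph{interpolation sets}, of $\cH$.

Landau \cite{Landau} proved for Paley--Wiener spaces that these two classes of sets lie on opposite sides of a critical density, and the same is now known for many other spaces. This paper concerns the converse problem: which densities can be attained, and with what lower bound? We begin with the known results.

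\subsection{Necessary density conditions}
The introduction is confined to Euclidean space; metric measure spaces are treated in the main text. Three hypotheses on the kernel are customary. The \emph{diagonal condition} asks for constants $C_1,C_2>0$ with
\begin{equation}\label{DC}\tag{DC}
C_1\le k(x,x)\le C_2\quad\text{for all }x.
\end{equation}
\emph{Weak localization} means that
\begin{equation}\label{WL}\tag{WL}
\lim_{r\to\infty}\sup_{x}\int_{B_r(x)^c}|k(x,y)|^2\,dy=0.
\end{equation}
The \emph{homogeneous approximation property} requires that
\begin{equation}\label{HAP}\tag{HAP}
\lim_{r\to\infty}\sup_x\sum_{\lambda\in\Lambda\setminus B_r(x)}|k(x,\lambda)|^2=0
\end{equation}
whenever $\{k_\lambda\}_{\lambda\in\Lambda}$ satisfies the upper frame inequality. Densities are taken with respect to the measure $d\mu_0(y)=k(y,y)\,dy$:
\begin{equation}\label{eq:densities}
D_0^-(\Lambda)=\liminf_{r\to\infty}\inf_x\frac{\#(\Lambda\cap B_r(x))}{\mu_0(B_r(x))},\qquad
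D_0^+(\Lambda)=\limsup_{r\to\infty}\sup_x\frac{\#(\Lambda\cap B_r(x))}{\mu_0(B_r(x))}.
\end{equation}
We write $D^\pm$ for the corresponding densities with respect to the unweighted measure.

Part (i) of the next theorem is due to F\"uhr, Gr\"ochenig, Haimi, Klotz and Romero. Parts (ii) and (iii) are the main results of two recent papers of Bownik and van Velthoven.

\begin{theorem}[\cite{FGHKR,BV1,BV2}]\label{thm:known}
Assume \eqref{DC}, \eqref{WL} and \eqref{HAP}, and let $\ve>0$.
\begin{enumerate}[(i)]
\item Sampling sets satisfy $D_0^-(\Lambda)\ge1$, and interpolation sets satisfy $D_0^+(\Lambda)\le1$.
\item There is a sampling set with $D_0^+(\Lambda)\le1+\ve$.
\item There is an interpolation set with $D_0^-(\Lambda)\ge1-\ve$.
\end{enumerate}
\end{theorem}

The proof of (ii) in \cite{BV1} thins out a frame in many small steps and uses localization at each of them. The lower frame bound that it produces is exponentially small in a power of $1/\ve$. The proof of (iii) in \cite{BV2} starts from (ii).

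\subsection{Frames of prescribed density}
Our main result removes both localization hypotheses from (ii) and (iii), attains every noncritical density exactly, and gives an explicit lower bound. We state it for the normalized kernels $u_x=k_x/\|k_x\|$. By \eqref{DC}, they have the same sampling and interpolation sets as the $k_x$.

\begin{theorem}\label{thm:main_intro}
Let $\cH\subseteq L^2(\R^d)$ be a reproducing kernel Hilbert space satisfying \eqref{DC}. Let $\rho>0$, $\rho\neq1$, and
\[
0<A<(\sqrt\rho-1)^2 .
\]
Then there is a set $\Lambda\subseteq\R^d$ with
\[
D_0^-(\Lambda)=D_0^+(\Lambda)=\rho
\]
such that $\{u_\lambda\}_{\lambda\in\Lambda}$ is a frame for $\cH$ if $\rho>1$, and a Riesz sequence if $\rho<1$. In both cases $A$ is a lower bound, and there is an upper bound depending only on $\rho$ and $A$.
\end{theorem}

The threshold $(\sqrt\rho-1)^2$ cannot be raised for any $\rho$, even under all the hypotheses of Theorem \ref{thm:known}.

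\begin{theorem}\label{thm:sharp_intro}
Let $\rho>0$, $\rho\ne1$, and $A>(\sqrt\rho-1)^2$. There is a reproducing kernel Hilbert space $\cH\subseteq L^2(\R^d)$ that satisfies \eqref{DC} with $C_1=C_2$, \eqref{WL} and \eqref{HAP}, and has the following property. If $\rho>1$, then every frame $\{u_\lambda\}_{\lambda\in\Lambda}$ with lower bound $A$ has $D_0^-(\Lambda)>\rho$. If $\rho<1$, then every Riesz sequence $\{u_\lambda\}_{\lambda\in\Lambda}$ with lower bound $A$ has $D_0^+(\Lambda)<\rho$.
\end{theorem}

Thus the best lower bound that can be guaranteed at density $1\pm\ve$ is asymptotic to $\ve^2/4$. Under \eqref{WL}, frames with a lower bound of this order can be chosen with an absolute upper bound (Theorem \ref{thm:upper}). For exponentials this reads as follows.

\begin{theorem}\label{thm:exp_intro}
There is an absolute constant $C$ such that, for every $\Omega\subseteq\R^d$ of finite positive measure and every $0<\ve\le1$, some set $\Lambda\subseteq\R^d$ with $D^+(\Lambda)\le(1+\ve)|\Omega|$ yields a frame $\{e^{2\pi i\lambda\cdot}\}_{\lambda\in\Lambda}$ for $L^2(\Omega)$ with bounds $\ve^2|\Omega|/12$ and $C|\Omega|$.
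\end{theorem}

This replaces the exponentially small constant of \cite[Theorem 6.2]{BV1} by a quadratic one. For compact $\Omega$, frame bounds of the form $A(\ve)|\Omega|$ and $B(\ve)|\Omega|$ had been derived in \cite{BV0} with the help of the sparsification theorem of \cite{BSS}.

Three questions are left open. We do not decide the endpoint $A=(\sqrt\rho-1)^2$. We do not know whether the threshold remains optimal within the class of exponential systems. Finally, our upper bound tends to infinity as $A$ approaches the threshold, and we do not know whether it can be kept close to $(\sqrt\rho+1)^2$.

\subsection{Frame redundancy}
Balan and Landau \cite{BL} proposed a notion of redundancy for infinite frames and asked whether a frame always contains a subframe of redundancy close to one. For localized frames this was proved in \cite{BCL}. In the setting of Theorem \ref{thm:known}, redundancy and density coincide, and every sampling set $\Lambda$ contains a sampling set $\Gamma$ of \emph{lower} density at most $1+\ve$; see \cite[Theorems 4.3 and 5.3]{BV1}. For the upper density, the estimate obtained there is
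\[
D_0^+(\Gamma)\le1+\ve+D_0^+(\Lambda)-D_0^-(\Lambda).
\]
We remove the last two terms and the hypothesis \eqref{HAP}, and we determine the loss in the lower frame bound. For $1<\rho<R$, put
\begin{equation}\label{eq:kappa}
\kappa(\rho,R)=\bigg(\frac{\sqrt{\rho(R-1)}-\sqrt{R-\rho}}{R}\bigg)^2
=\bigg(\frac{\rho-1}{\sqrt{\rho(R-1)}+\sqrt{R-\rho}}\bigg)^2>\frac{(\sqrt\rho-1)^2}{R}.
\end{equation}

\begin{theorem}\label{thm:sub_intro}
Assume \eqref{DC} and \eqref{WL}, and let $\{k_\lambda\}_{\lambda\in\Lambda}$ be a frame with bounds $A$ and $B$. Then $D_0^+(\Lambda)$ is finite. If $D_0^+(\Lambda)\le R$, $1<\rho<R$ and $0<\kappa<\kappa(\rho,R)$, then there is $\Gamma\subseteq\Lambda$ with
\[
D_0^+(\Gamma)\le\rho
\]
such that $\{k_\gamma\}_{\gamma\in\Gamma}$ is a frame with bounds $\kappa A$ and $B$. The statement is false for every $\kappa>\kappa(\rho,R)$.
\end{theorem}

Subframes with $D_0^+(\Gamma)\le1+\ve$ also exist under the abstract hypothesis of \cite[Theorem 1.5]{BV1}; see Theorem \ref{thm:measure}. Some link between a frame and the geometry of its index set is necessary here: Proposition \ref{prop:BL} gives a frame, with norms bounded below, all of whose subframes have redundancy two.

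\subsection{Methods}
The existence results rest on Theorem \ref{thm:core}. Given a positive invertible matrix $G$ and a partition of its index set into finite blocks, it produces a principal submatrix bounded below by the identity. The number of indices deleted from each block exceeds the trace of $G^{-1}$ on that block by less than two. When the blocks are large cells in space, this error has a negligible effect on the density. A frame can therefore be thinned in a single step, and this is why localization is not needed. The frame to be thinned is supplied by Bownik's nearly tight form \cite{Bownik} of the discretization theorem of Freeman and Speegle \cite{FS}.

For a single block in finite dimensions, our constants are familiar. The quantity $(\sqrt\rho-1)^2$ occurs in the Spielman--Srivastava form \cite{SS} of the restricted invertibility theorem of Bourgain and Tzafriri \cite{BT}, and in the subsampling of finite frames \cite{BSS,CDKU}. The constant \eqref{eq:kappa} corresponds to \cite[Theorem 5.1]{MSS3}. The new point is that these constants survive when the cardinality is constrained in arbitrarily many blocks. Among earlier results with block constraints, Bownik and Londner \cite{BLo} select one vector from each sufficiently large block. Chen and Liu \cite{CL} allow prescribed cardinalities, but their hypotheses keep these below one fifth of the critical value.

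The proof of Theorem \ref{thm:core} uses the interlacing families and barrier functions of Marcus, Spielman and Srivastava \cite{MSS2}, applied to principal submatrices as in \cite{Rav}. In place of the usual shift of the barrier after each derivative, we take all derivatives belonging to one block together. Their effect is controlled by an inequality for sums of Bernoulli variables, which remains valid when the success probabilities are allowed to exceed one. The optimality statements come from random frames, whose spectral statistics concentrate strongly enough \cite{GZ} for a union bound over all subsystems.

\subsection{Organization}
The selection theorem is proved in Section \ref{sec:core} and applied to abstract frames in Section \ref{sec:frames}. Section \ref{sec:rkhs} sets up metric measure spaces, and Section \ref{sec:measure} compares frame measure and density under weak localization. Section \ref{sec:main} contains the main results in their general form. Applications and the examples showing optimality are collected in Section \ref{sec:examples}.

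\section{Selection of principal submatrices}\label{sec:core}
Let $I$ be a countable set. For an operator $G$ on $\ell^2(I)$ and $K\subseteq I$, we write $G_K$ for the compression of $G$ to $\ell^2(K)$. This section is devoted to the following result.

\begin{theorem}\label{thm:core}
Let $G$ be a bounded, positive and boundedly invertible operator on $\ell^2(I)$, and let $\{I_j\}_j$ be a partition of $I$ into finite sets. Then there is $K\subseteq I$ such that $G_K\ge\Id$ and
\[
\#(I_j\setminus K)\le\big\lceil\tr\,(G^{-1})_{I_j}\big\rceil+1\quad\text{for all }j.
\]
\end{theorem}

A polynomial with real coefficients is \emph{real stable} if it has no zero whose coordinates all lie in the open upper half-plane. In one variable this means that all roots are real. We need the following standard facts; see \cite[Section 3]{MSS2} and \cite[Section 2]{Wagner}.

\begin{lemma}[\cite{MSS2,Wagner}]\label{lem:stable}
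\begin{enumerate}[(i)]
\item If $G$ is a Hermitian matrix, then $\det(G+\diag(y))$ is real stable in $y$.
\item Identifying variables, fixing a variable at a real value, and applying $\sum_i\theta_i\partial_i$ with $\theta_i\ge0$ each turn a real stable polynomial into one that is real stable or zero.
\item Let $f_1,\dots,f_n$ be real polynomials in one variable of the same positive degree, with positive leading coefficients. If all their convex combinations have only real roots, then the largest root of some $f_i$ is at most the largest root of $f_1+\dots+f_n$.
\end{enumerate}
\end{lemma}

The next fact is also well known; the argument is the one in \cite{Tao}.

\begin{lemma}\label{lem:roots}
Let $p(s,t)$ be real stable, and suppose that its leading coefficient as a polynomial in $s$ does not vanish for $t\ge0$. Then the roots of $p(\cdot,t)$, listed in decreasing order with multiplicity, are nonincreasing functions of $t\in[0,\infty)$.
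\end{lemma}

\begin{proof}
The ordered roots are real and continuous in $t$. Away from finitely many values of $t$, each of them is locally the restriction of a holomorphic function $\zeta$ with $p(\zeta(t),t)=0$. If $\zeta'(t)>0$, then $t+i\epsilon$ and $\zeta(t+i\epsilon)$ both lie in the upper half-plane for small $\epsilon>0$. This contradicts stability.
\end{proof}

For $\alpha\in[0,\infty)^m$, define $c_k(\alpha)$ by
\[
\prod_{l=1}^m(1-\alpha_l+\alpha_ly)=\sum_{k\ge0}c_k(\alpha)y^k .
\]
If all $\alpha_l\le1$, these coefficients form the distribution of a sum of independent Bernoulli variables, and the following lemma is a form of Darroch's theorem on its mode \cite{Darroch}. We need it without this restriction. The proof uses Hoeffding's extremal argument \cite{Hoeffding}.

\begin{lemma}\label{lem:bernoulli}
Let $2\le N\le m$ be integers and $\Delta=\{\alpha\in[0,\infty)^m:\sum_l\alpha_l\le N-1\}$. Then $c_N$ is nondecreasing in each coordinate on $\Delta$. Moreover, $c_N(\alpha)>0$ if $\alpha\in\Delta$ and all $\alpha_l>0$.
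\end{lemma}

\begin{proof}
Put $h=c_{N-1}-c_N$. The derivative $\partial_lc_N(\alpha)$ is the value of $h$ at the point obtained from $\alpha$ by replacing $\alpha_l$ with $0$. For the first claim it therefore suffices to show that $h\ge0$ on $\Delta$.

Among the minimizers of $h$ on $\Delta$, let $\alpha$ be one with the fewest nonzero coordinates. Suppose that two nonzero coordinates differ, say $\alpha_1\ne\alpha_2$. Since $h$ is symmetric and affine in each variable, it has the form $\beta_0+\beta_1(\alpha_1+\alpha_2)+\beta_2\alpha_1\alpha_2$ when the other coordinates are fixed. The product $\alpha_1\alpha_2$ can be both increased and decreased while $\alpha_1+\alpha_2$ stays constant, so $\beta_2=0$. Replacing $(\alpha_1,\alpha_2)$ by $(\alpha_1+\alpha_2,0)$ then gives a minimizer with fewer nonzero coordinates, which is impossible.

Hence $\alpha$ has $n\geq 0$ coordinates equal to some $\theta>0$, where $n\theta\le N-1$, and its other coordinates vanish. If $n\le N-1$, then $c_N(\alpha)=0$ and $c_{N-1}(\alpha)\in\{0,\theta^{N-1}\}$. If $n\ge N$, then $\theta<1$, both coefficients are positive, and
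\[
\frac{c_N(\alpha)}{c_{N-1}(\alpha)}=\frac{n\theta-(N-1)\theta}{N(1-\theta)}\le\frac{N-1}{N}.
\]
In either case $h(\alpha)\ge0$, which proves the first claim. It follows that every $\alpha\in\Delta$ satisfies $c_N(\alpha)\ge c_N(\alpha_1,\dots,\alpha_N,0,\dots,0)=\alpha_1\cdots\alpha_N$.
\end{proof}

Call a positive definite matrix $G$, a partition $I_1,\dots,I_r$ of its finite index set and integers $N_1,\dots,N_r$ \emph{admissible} if
\[
\tr\,(G^{-1})_{I_j}+1\le N_j<\#I_j,\qquad j=1,\dots,r.
\]
In particular $N_j\ge2$. We allow $r=0$, with the empty determinant equal to $1$. The formula $\langle G^{-1}f,f\rangle=\sup_h\,(2\operatorname{Re}\langle f,h\rangle-\langle Gh,h\rangle)$ shows that
\begin{equation}\label{eq:compression}
(G_F)^{-1}\le(G^{-1})_F\quad\text{for every }F\subseteq I,
\end{equation}
also when $I$ is infinite. Thus admissibility is preserved when a whole block is deleted. For admissible data, let $\mathcal K$ be the collection of all $K\subseteq I$ with $\#(I_j\setminus K)=N_j$ for every $j$.

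\begin{proposition}\label{prop:positive}
For admissible data, the polynomial $q(t)=\sum_{K\in\mathcal K}\det(G_K+t\Id)$ is positive on $[-1,\infty)$.
\end{proposition}

\begin{proof}
Let $E_j$ be the coordinate projection onto $\ell^2(I_j)$. Define
\[
p_0(z_1,\dots,z_r)=\det\Big(G+\sum_{j=1}^rz_jE_j\Big),\qquad
p_k(z_{k+1},\dots,z_r)=\frac{1}{N_k!}\,\partial_{z_k}^{N_k}p_{k-1}\Big|_{z_k=-1}.
\]
By Lemma \ref{lem:stable}, each $p_k$ is real stable or zero. Differentiating a determinant with respect to a diagonal entry deletes the corresponding row and column, so $p_r=q(-1)$. We prove by induction on $k$, for all admissible data with $r\ge k$ simultaneously, that
\begin{equation}\label{eq:induction}
p_k>0\quad\text{and}\quad\frac{\partial_{z_j}p_k}{p_k}\le N_j-1\quad(k<j\le r)\qquad\text{on }[0,\infty)^{r-k}.
\end{equation}
For $k=0$ positivity is clear, and
\[
\frac{\partial_{z_j}p_0}{p_0}=\tr\Big(E_j\Big(G+\sum_iz_iE_i\Big)^{-1}\Big)\le\tr(E_jG^{-1})\le N_j-1 .
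\]
Assume now that \eqref{eq:induction} holds for $k-1$.

\medskip\noindent\textbf{Step 1.}
We factor $p_{k-1}$ in the variable $z_k$. Let $m=\#I_k$, and let $p'_0,p'_1,\dots$ be the polynomials associated with the admissible data obtained by deleting the block $I_k$. The polynomial $p_0$ has degree $m$ in $z_k$, with leading coefficient $p_0'$. Extracting a coefficient in $z_k$ commutes with the operations in $z_1,\dots,z_{k-1}$. Hence the coefficient of $z_k^m$ in $p_{k-1}$ is $p'_{k-1}(z_{k+1},\dots,z_r)$, and this is positive on $[0,\infty)^{r-k}$ by the induction hypothesis.

For $w=(z_{k+1},\dots,z_r)\in[0,\infty)^{r-k}$, the polynomial $p_{k-1}(\cdot,w)$ therefore has degree exactly $m$. Its roots are real by stability, and negative by the induction hypothesis. So
\begin{equation}\label{eq:factor}
p_{k-1}(s,w)=p_{k-1}(0,w)\prod_{l=1}^m\big(1+\alpha_l(w)s\big),\qquad\alpha_1(w)\ge\dots\ge\alpha_m(w)>0,
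\end{equation}
where
\[
\sum_{l=1}^m\alpha_l(w)=\frac{\partial_{z_k}p_{k-1}}{p_{k-1}}(0,w)\le N_k-1 .
\]
By Lemma \ref{lem:roots}, the roots $-1/\alpha_l(w)$ are nonincreasing in each coordinate of $w$. Hence so are the numbers $\alpha_l(w)$.

\medskip\noindent\textbf{Step 2.}
Substituting $s=y-1$ in \eqref{eq:factor} and taking the coefficient of $y^{N_k}$ gives
\[
p_k(w)=p_{k-1}(0,w)\,c_{N_k}(\alpha(w)).
\]
By Step 1 and Lemma \ref{lem:bernoulli}, the quotient $p_k(w)/p_{k-1}(0,w)$ is positive and nonincreasing in each coordinate. Thus $p_k(w)>0$, and for $j>k$,
\[
\frac{\partial_{z_j}p_k}{p_k}(w)\le\frac{\partial_{z_j}p_{k-1}}{p_{k-1}}(0,w)\le N_j-1 .
\]
This completes the induction.

\medskip\noindent\textbf{Step 3.}
The case $k=r$ of \eqref{eq:induction} says that $q(-1)>0$. For $0<x\le1$, the matrix $G/x$ is admissible with the same blocks and integers. Applying the result to it gives $q(-x)>0$. For $t\ge0$, every term of $q(t)$ is positive.
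\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:core}]
We first show that for admissible data with $r\ge1$ some $K\in\mathcal K$ satisfies $G_K\ge\Id$. Consider the sets $F\subseteq I$ for which $n_j=N_j-\#(I_j\setminus F)\ge0$ for all $j$. With $P_F(y)=\det\big((G+\diag(y))_F\big)$ and $D_j=\sum_{i\in I_j}\partial_{y_i}$, put
\[
q_F(t)=\big(D_1^{n_1}\cdots D_r^{n_r}P_F\big)(t,\dots,t)=n_1!\cdots n_r!\sum_{K\in\mathcal K,\ K\subseteq F}\det(G_K+t\Id).
\]
These polynomials have the same positive degree and positive leading coefficients. If $n_j>0$, then $q_F=\sum_{i\in F\cap I_j}q_{F\setminus\{i\}}$. A convex combination $\sum_i\theta_iq_{F\setminus\{i\}}$ arises from the definition of $q_F$ by replacing one factor $D_j$ with $\sum_i\theta_i\partial_{y_i}$, so it has only real roots. By Lemma \ref{lem:stable}(iii), some index can be removed from $F\cap I_j$ without increasing the largest root of $q_F$. Starting from $F=I$, we arrive at a set $K\in\mathcal K$ such that the largest root of $\det(G_K+t\Id)$ is at most that of $q$. By Proposition \ref{prop:positive} it is less than $-1$, and thus $G_K\ge\Id$.

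In the general case put $N_j=\lceil\tr\,(G^{-1})_{I_j}\rceil+1$. Discard all blocks with $\#I_j\le N_j$, and enumerate the others. By \eqref{eq:compression}, the compression of $G$ to the first $r$ remaining blocks is admissible. We obtain a set $K_r$ that omits exactly $N_j$ indices from each of these blocks and satisfies $G_{K_r}\ge\Id$. If infinitely many blocks remain, pass to a subsequence along which each $K_r\cap I_j$ is eventually constant, and let $K$ be the limit set. Every finite subset of $K$ lies in some $K_r$. So $\langle Gf,f\rangle\ge\|f\|^2$ for all finitely supported $f\in\ell^2(K)$, and hence $G_K\ge\Id$.
\end{proof}

\section{Frames in Hilbert spaces}\label{sec:frames}
Let $\cH$ be a separable Hilbert space. A \emph{Bessel sequence} is a system $\{g_i\}_{i\in I}$ satisfying the upper frame inequality. For $J\subseteq I$ we write $S_J=\sum_{i\in J}\langle\cdot,g_i\rangle g_i$. This operator has the same norm as the Gram matrix of $\{g_i\}_{i\in J}$. If $\{g_i\}_{i\in J}$ is a frame for $\cH$, we call it a \emph{subframe}. Then $\{S_J^{-1/2}g_i\}_{i\in J}$ is a \emph{Parseval frame}, that is, a frame with bounds $A=B=1$, and we put
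\[
\ell_J(i)=\langle g_i,S_J^{-1}g_i\rangle=\|S_J^{-1/2}g_i\|^2\in[0,1],\qquad i\in J.
\]

\subsection{Discrete frames}
In this subsection $\{I_j\}_j$ is an arbitrary partition of $I$ into finite sets.

\begin{proposition}\label{prop:ab}
Let $0<a<1$, $b>1-a$ and $\kappa=a(a+b-1)/b$.
\begin{enumerate}[(i)]
\item If $0\le T\le\Id$ on $\ell^2(I)$, then there is $K\subseteq I$ with $T_K\le(1-\kappa)\Id$ and
\[
\#(I_j\setminus K)\le a\,\#I_j+b\tr T_{I_j}+2\quad\text{for all }j.
\]
\item If $\{g_i\}_{i\in I}$ is a frame, then there is $J\subseteq I$ with $S_J\ge\kappa S_I$ and
\[
\#(J\cap I_j)\le a\,\#I_j+b\sum_{i\in I_j}\ell_I(i)+2\quad\text{for all }j.
\]
\end{enumerate}
\end{proposition}

\begin{proof}
(i) Apply Theorem \ref{thm:core} to $G=(a\Id+bT)^{-1}$. The cardinality bound is immediate. On $[0,1]$ the convex function $t\mapsto(a+bt)^{-1}$ lies below its chord, so
\[
\Id\le G_K\le\frac1a\Id-\frac{b}{a(a+b)}T_K .
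\]
Hence $T_K\le b^{-1}(1-a)(a+b)\Id=(1-\kappa)\Id$.

(ii) Apply (i) to the Gram matrix of $\{S_I^{-1/2}g_i\}_{i\in I}$. Then $S_I^{-1/2}S_KS_I^{-1/2}\le(1-\kappa)\Id$, and $J=I\setminus K$ has the required properties.
\end{proof}

For unit vectors we obtain blockwise versions of the one-sided bounds of \cite{BSS,CDKU} and \cite{SS}.

\begin{corollary}\label{cor:unit}
Let $\{u_i\}_{i\in I}$ be unit vectors.
\begin{enumerate}[(i)]
\item Suppose that they form a frame with lower bound $A$, and let $1<\sigma\le A$. Then there is a subframe $\{u_i\}_{i\in J}$ with lower bound $(\sqrt\sigma-1)^2$ such that
\[
\#(J\cap I_j)\le\frac{\sigma}{A}\,\#I_j+2\quad\text{for all }j.
\]
\item Suppose that they form a Bessel sequence with bound $B$, and let $0<\sigma<1$. Then there is a Riesz sequence $\{u_i\}_{i\in K}$ with lower bound $(1-\sqrt\sigma)^2$ such that
\[
\#(K\cap I_j)\ge\frac{\sigma}{B}\,\#I_j-2\quad\text{for all }j.
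\]
\end{enumerate}
\end{corollary}

\begin{proof}
(i) Use Proposition \ref{prop:ab}(ii) with $b=\sqrt\sigma$ and $a=(\sigma-\sqrt\sigma)/A$. We have $\ell_I(i)\le1/A$, $a+b/A=\sigma/A$, and $\kappa A\ge aA(b-1)/b=(\sqrt\sigma-1)^2$.

(ii) Let $U$ be the Gram matrix, and note that $B\ge1$. Use Proposition \ref{prop:ab}(i) with $T=\Id-U/B$, $b=\sqrt\sigma$ and $a=1-\sqrt\sigma+(\sqrt\sigma-\sigma)/B$. Since $a+b(1-1/B)=1-\sigma/B$, the cardinality bound follows. Moreover $U_K\ge\kappa B\,\Id$, and $\kappa B=a(1-\sqrt\sigma)\ge(1-\sqrt\sigma)^2$.
\end{proof}

The next consequence controls the numbers $\ell_J(i)$ of the subframe itself.

\begin{corollary}\label{cor:excess}
For every frame $\{g_i\}_{i\in I}$ and $0<\eta<1$, there is a subframe $\{g_i\}_{i\in J}$ with
\[
e_j(J):=\sum_{i\in J\cap I_j}\big(1-\ell_J(i)\big)\le\eta\,\#I_j+4\quad\text{for all }j.
\]
\end{corollary}

\begin{proof}
Fix an integer $n\ge4/\eta$. Applying Proposition \ref{prop:ab}(ii) $n$ times with $a=1/2+\eta/4$ and $b=1/2$, we get subframes indexed by $I=J_0\supseteq\dots\supseteq J_n$ such that
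\[
\#(J_{k+1}\cap I_j)\le\#(J_k\cap I_j)-\tfrac12e_j(J_k)+\tfrac\eta4\,\#I_j+2 .
\]
Since $S_{J_n}^{-1}\ge S_{J_k}^{-1}$, we have $e_j(J_n)\le e_j(J_k)$. Summation over $k<n$ gives $\frac n2e_j(J_n)\le(1+n\eta/4)\,\#I_j+2n$. So we may take $J=J_n$.
\end{proof}

\subsection{Continuous frames}
Let $(X,\nu)$ be a measure space. A weakly measurable system $\{g_x\}_{x\in X}$ in $\cH$ is a \emph{Parseval frame} if $\int_X|\langle f,g_x\rangle|^2\,d\nu(x)=\|f\|^2$ for all $f\in\cH$. By a \emph{family} $\Lambda$ in $X$ we mean a countable indexed collection of points, counted with multiplicity. We use the following case of \cite[Corollary 7.7]{Bownik}, which is restated as \cite[Theorem 2.1]{BV1}.

\begin{theorem}[\cite{Bownik}]\label{thm:discretization}
There is an absolute constant $c_0>0$ for which the following holds. Let $\{g_x\}_{x\in X}$ be a Parseval frame with $\|g_x\|^2\le C$ for all $x$, and let $0<\delta<1$. Then there are a family $\Lambda$ in $X$ and a number $R$ with $c_0C\le R\delta^2\le2c_0C$ such that $\{g_\lambda\}_{\lambda\in\Lambda}$ is a frame with bounds $(1-\delta)R$ and $(1+\delta)R$.
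\end{theorem}

The familiar device of adding auxiliary coordinates gives control of the number of points in each cell of a partition. Put $c_1=8c_0$.

\begin{lemma}\label{lem:discretization}
Let $\{u_x\}_{x\in X}$ be a Parseval frame of unit vectors, let $\{X_j\}_j$ be a countable measurable partition of $X$ with $1\le\nu(X_j)<\infty$, and let $0<\delta<1$. There are a family $\Lambda$ and a number $R$ with $c_1\le R\delta^2\le2c_1$ such that $\{u_\lambda\}_{\lambda\in\Lambda}$ is a frame with bounds $(1-\delta)R$ and $(1+\delta)R$, and
\[
(1-\delta)R\,\nu(X_j)\le\#(\Lambda\cap X_j)\le(1+\delta)R\,\nu(X_j)\quad\text{for all }j.
\]
If points are $\nu$-null, then $\Lambda$ can be chosen without repetitions.
\end{lemma}

\begin{proof}
Delete from $X$ all null sets of the form $\{x\in X_j:u_x\in O\}$, where $O$ runs through a countable base of open balls of $\cH$. Afterwards, $\{y\in X_j:\|u_y-u_x\|<t\}$ has positive measure for all $x\in X_j$ and $t>0$.

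Let $\{e_j\}_j$ be an orthonormal basis of an auxiliary Hilbert space $\cH'$. Equip $X\times\{\pm1\}$ with the product of $\nu$ and the uniform probability measure. The vectors
\[
u_x\oplus\epsilon\,\nu(X_j)^{-1/2}e_j,\qquad x\in X_j,\ \epsilon=\pm1,
\]
have squared norm at most $2$. They form a Parseval frame for $\cH\oplus\cH'$, because averaging over $\epsilon$ cancels the mixed terms. Apply Theorem \ref{thm:discretization} with $C=2$ and $\delta/2$, and forget the signs. Testing the frame inequalities on $f\oplus0$ and on $0\oplus e_j$ gives both assertions, with $1\pm\delta/2$ in place of $1\pm\delta$.

If points are null, we may replace the points $\lambda$ one after another by distinct points $\lambda'$ of the same cells, with $\sum_\lambda\|u_\lambda-u_{\lambda'}\|^2$ as small as we wish. Then $(1\pm\delta)R$ are still frame bounds.
\end{proof}

The following theorem is the abstract form of Theorem \ref{thm:main_intro}. It involves no geometry.

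\begin{theorem}\label{thm:partition}
Let $\rho>0$, $\rho\ne1$, and $0<A<(\sqrt\rho-1)^2$. There are $B,L>0$, depending only on $\rho$ and $A$, with the following property. Let $\{u_x\}_{x\in X}$ be a Parseval frame of unit vectors, let $\{X_j\}_j$ be a countable measurable partition with $L\le\nu(X_j)<\infty$, and let $N_j$ be integers with $|N_j-\rho\,\nu(X_j)|\le1$. Then there is a family $\Lambda$ with
\[
\#(\Lambda\cap X_j)=N_j\quad\text{for all }j
\]
such that $\{u_\lambda\}_{\lambda\in\Lambda}$ is a frame (if $\rho>1$) or a Riesz sequence (if $\rho<1$) with bounds $A$ and $B$. If points are $\nu$-null, then $\Lambda$ can be chosen without repetitions.
\end{theorem}

\begin{proof}
Suppose first that $\rho>1$, so that $\sigma=(1+\sqrt A)^2$ lies in $(1,\rho)$. Choose $0<\delta<1/2$ with
\[
\sigma':=\sigma\,\frac{1+\delta}{1-\delta}<\rho\quad\text{and}\quad\frac{c_1}{2\delta^2}\ge\rho+1,
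\]
and put $B=3c_1/\delta^2$ and $L=\max\{1,3/|\rho-\sigma'|\}$. Let $\Lambda_0$ and $R$ be given by Lemma \ref{lem:discretization}. Then $(1-\delta)R\ge\rho+1$ and $(1+\delta)R\le B$. Corollary \ref{cor:unit}(i), applied with the blocks $\Lambda_0\cap X_j$, gives a subframe indexed by $\Lambda_1\subseteq\Lambda_0$ with lower bound $A$ and
\[
\#(\Lambda_1\cap X_j)\le\sigma'\nu(X_j)+2\le N_j\le(\rho+1)\nu(X_j)\le\#(\Lambda_0\cap X_j).
\]
Any $\Lambda$ between $\Lambda_1$ and $\Lambda_0$ with the prescribed cardinalities has frame bounds $A$ and $B$.

If $\rho<1$, then $\sigma=(1-\sqrt A)^2$ lies in $(\rho,1)$. Choose $0<\delta<1/2$ with $\sigma':=\sigma(1-\delta)/(1+\delta)>\rho$, and define $B$, $L$ and $\Lambda_0$ as before. Corollary \ref{cor:unit}(ii), with the Bessel bound $(1+\delta)R$, gives a Riesz sequence indexed by $\Lambda_1\subseteq\Lambda_0$ with bounds $A$ and $B$ and
\[
\#(\Lambda_1\cap X_j)\ge\sigma'\nu(X_j)-2\ge N_j\ge0 .
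\]
Now take any $\Lambda\subseteq\Lambda_1$ with the prescribed cardinalities.
\end{proof}

\section{Reproducing kernels on metric measure spaces}\label{sec:rkhs}

\subsection{Assumptions}
Let $X$ be a metric space and $\mu$ a measure on $X$ with $\mu(X)=\infty$, for which all open balls $B_r(x)$ are measurable and have finite measure. As in \cite{FGHKR}, we assume that $\inf_x\mu(B_{r_0}(x))>0$ for some $r_0>0$ and that
\[
\lim_{r\to\infty}\sup_{x\in X}\frac{\mu(B_{r+1}(x)\setminus B_r(x))}{\mu(B_r(x))}=0 .
\]
The doubling condition imposed in \cite{BV1,BV2} is not needed.

Let $\cH\subseteq L^2(X,\mu)$ be a separable reproducing kernel Hilbert space satisfying \eqref{DC}. We put $d\mu_0(y)=k(y,y)\,d\mu(y)$ and define the densities $D_0^\pm$ of a family by \eqref{eq:densities}. The unit vectors $u_x=k_x/\|k_x\|$ form a Parseval frame with respect to $\mu_0$. These assumptions remain in force through Section \ref{sec:main}.

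The following lemma is \cite[Lemmas 3.1 and 3.2]{BV1}, applied to $\mu_0$; its first part goes back to \cite{FGHKR}. The proofs do not use doubling.

\begin{lemma}[\cite{FGHKR,BV1}]\label{lem:balls}
For every $s>0$,
\[
\lim_{r\to\infty}\sup_{x\in X}\frac{\mu_0(B_{r+s}(x))}{\mu_0(B_r(x))}=1\quad\text{and}\quad\lim_{r\to\infty}\inf_{x\in X}\mu_0(B_r(x))=\infty .
\]
\end{lemma}

\subsection{Partitions and Beurling densities}
Call a countable measurable partition $\{X_j\}_j$ of $X$ \emph{bounded} if the diameters of its cells are at most some $D<\infty$. In this case
\begin{equation}\label{eq:sandwich}
B_r(x)\subseteq\bigcup_{j:\,X_j\cap B_r(x)\ne\emptyset}X_j\subseteq B_{r+D}(x).
\end{equation}
If all cells have positive measure, then \eqref{eq:sandwich} and Lemma \ref{lem:balls} give, for every family $\Lambda$,
\begin{equation}\label{eq:cells}
\inf_j\frac{\#(\Lambda\cap X_j)}{\mu_0(X_j)}\le D_0^-(\Lambda)\le D_0^+(\Lambda)\le\sup_j\frac{\#(\Lambda\cap X_j)}{\mu_0(X_j)};
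\end{equation}
compare \cite[Lemma 3.2]{BV2}.

\begin{lemma}\label{lem:coarse}
Bounded partitions exist. For each $L>0$, every bounded partition has a bounded coarsening whose cells have $\mu_0$-measure at least $L$.
\end{lemma}

\begin{proof}
Choose $r$ with $\mu_0(B_r(x))\ge L$ for all $x$. Given $D\ge0$, let $Y\subseteq X$ be a maximal set of points with mutual distances at least $2r+D$. The balls $B_r(y)$, $y\in Y$, are disjoint and $\mu_0$ is $\sigma$-finite, so $Y$ is countable. The balls $B_{2r+D}(y)$ cover $X$, and making them disjoint gives a bounded partition.

Now let a bounded partition with diameters at most $D$ be given. Each cell meets at most one of the balls $B_r(y)$. If it meets one, assign it to that $y$. Otherwise assign it to any $y$ such that it meets $B_{2r+D}(y)$. The union of the cells assigned to $y$ contains $B_r(y)$ and is contained in $B_{2r+2D}(y)$. These unions form the required coarsening.
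\end{proof}

To attain a density exactly, we round the numbers $\rho\,\mu_0(X_j)$ so that the errors cancel at all scales.

\begin{lemma}\label{lem:rounding}
Let $\rho,L>0$. There are a bounded partition $\{X_j\}_j$ with $\mu_0(X_j)\ge L$ and integers $N_j$ with $|N_j-\rho\,\mu_0(X_j)|\le1$ such that every family with $N_j$ points in each $X_j$ has lower and upper density equal to $\rho$.
\end{lemma}

\begin{proof}
By Lemma \ref{lem:coarse} there are successively coarser bounded partitions $\mathcal P_1=\{X_j\}_j,\mathcal P_2,\dots$ such that the cells of $\mathcal P_n$ have measure at least $nL$. All these cells have finite measure, so they are finite unions of cells of $\mathcal P_1$.

Fix $n$. Inside each cell of $\mathcal P_n$, list the cells of $\mathcal P_1$ in such a way that the members of any cell of $\mathcal P_l$, $l\le n$, are consecutive. Let $s_i$ be $\rho$ times the total measure of the first $i$ cells in this list, and attach the integer $\lfloor s_i\rfloor-\lfloor s_{i-1}\rfloor$ to the $i$th cell. The resulting integers $N_j^{(n)}$ satisfy
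\[
\Big|\sum_{j:\,X_j\subseteq E}N_j^{(n)}-\rho\,\mu_0(E)\Big|\le1\quad\text{for all }E\in\mathcal P_l,\ l\le n.
\]
Along a subsequence of the $n$, each $N_j^{(n)}$ is eventually equal to some $N_j$. The $N_j$ satisfy the same inequality for every $l$. By \eqref{eq:cells} for $\mathcal P_l$, both densities of a family with these cardinalities are within $1/(lL)$ of $\rho$. It remains to let $l\to\infty$.
\end{proof}

\section{Frame measure and Beurling density}\label{sec:measure}
Let $\{g_\lambda\}_{\lambda\in\Lambda}$ be a frame for $\cH$ indexed by a family in $X$. Its \emph{lower frame measure} \cite{BL,BV1} is
\[
M^-(\Lambda)=\liminf_{r\to\infty}\inf_{x\in X}\frac1{\#(\Lambda\cap B_r(x))}\sum_{\lambda\in\Lambda\cap B_r(x)}\ell_\Lambda(\lambda),
\]
provided that all large balls contain a finite nonzero number of points. The \emph{upper frame measure} $M^+(\Lambda)$ is defined with $\limsup$ and $\sup$. The reciprocals of these numbers measure the redundancy of the frame. Under weak localization and the homogeneous approximation property, \cite[Theorem 4.3]{BV1} gives
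\begin{equation}\label{eq:formulae}
M^-(\Lambda)=\frac1{D_0^+(\Lambda)}\quad\text{and}\quad M^+(\Lambda)=\frac1{D_0^-(\Lambda)}.
\end{equation}
In order to apply Proposition \ref{prop:ab} we only need an upper estimate for the sums of the $\ell_\Lambda(\lambda)$, and this requires less. Call the frame \emph{weakly localized} if
\[
\omega(s):=\sup_{\lambda\in\Lambda}\int_{X\setminus B_s(\lambda)}|g_\lambda|^2\,d\mu\longrightarrow0\quad\text{as }s\to\infty .
\]
If \eqref{WL} holds, with $d\mu(y)$ in place of $dy$, then all frames $\{k_\lambda\}_{\lambda\in\Lambda}$ and $\{u_\lambda\}_{\lambda\in\Lambda}$ are weakly localized. The proof of the next lemma uses the concentration operators of Landau \cite{Landau}.

\begin{lemma}\label{lem:trace}
Let $\{g_\lambda\}_{\lambda\in\Lambda}$ be a weakly localized frame with bounds $A$ and $B$ such that $\|g_\lambda\|^2\ge c>0$ for all $\lambda$. Then $D_0^+(\Lambda)\le B/c$, and
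\[
\limsup_{r\to\infty}\sup_{x\in X}\frac1{\mu_0(B_r(x))}\sum_{\lambda\in\Lambda\cap B_r(x)}\ell_\Lambda(\lambda)\le1 .
\]
\end{lemma}

\begin{proof}
Fix $s$ with $\omega(s)<c$. Given $x$ and $r$, put $F=\Lambda\cap B_r(x)$ and define an operator $T$ on $\cH$ by $\langle Tf,f\rangle=\int_{B_{r+s}(x)}|f|^2\,d\mu$. Then $0\le T\le\Id$, $\tr T=\mu_0(B_{r+s}(x))$, and
\begin{equation}\label{eq:concentrated}
\langle(\Id-T)g_\lambda,g_\lambda\rangle\le\omega(s),\qquad\lambda\in F.
\end{equation}
Consequently
\[
(c-\omega(s))\,\#F\le\sum_{\lambda\in\Lambda}\langle Tg_\lambda,g_\lambda\rangle=\tr(TS_\Lambda)\le B\,\mu_0(B_{r+s}(x)).
\]
Using Lemma \ref{lem:balls} and then letting $s\to\infty$, we obtain the first assertion.

Let $0<\delta<1$, and let $V$ be the spectral subspace of $T$ for $[1-\delta,1]$. Then $\dim V\le\tr T/(1-\delta)$. By \eqref{eq:concentrated}, $\dist(g_\lambda,V)^2\le\omega(s)/\delta$ for $\lambda\in F$. Put $v_\lambda=S_\Lambda^{-1/2}g_\lambda$, and let $P$ be the orthogonal projection onto $S_\Lambda^{-1/2}V$. Then $\|v_\lambda-Pv_\lambda\|^2\le\omega(s)/(A\delta)$ for $\lambda\in F$. Since the $v_\lambda$ form a Parseval frame, $\sum_{\lambda\in\Lambda}\|Pv_\lambda\|^2=\dim V$. Therefore
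\[
\sum_{\lambda\in F}\ell_\Lambda(\lambda)=\sum_{\lambda\in F}\|v_\lambda\|^2\le\frac{\mu_0(B_{r+s}(x))}{1-\delta}+\frac{\omega(s)}{A\delta}\,\#F .
\]
The upper limit in the statement is thus at most $(1-\delta)^{-1}+\omega(s)B/(A\delta c)$. Let first $s\to\infty$ and then $\delta\to0$.
\end{proof}

\section{Frames near the critical density}\label{sec:main}
We can now prove the main results. The first contains Theorem \ref{thm:main_intro}.

\begin{theorem}\label{thm:main}
Let $\rho>0$, $\rho\ne1$, and $0<A<(\sqrt\rho-1)^2$. There is a family $\Lambda$ in $X$ with $D_0^-(\Lambda)=D_0^+(\Lambda)=\rho$ such that $\{u_\lambda\}_{\lambda\in\Lambda}$ is a frame for $\cH$ (if $\rho>1$) or a Riesz sequence (if $\rho<1$) with bounds $A$ and $B$. Here $B$ depends only on $\rho$ and $A$. If points are $\mu$-null, then $\Lambda$ can be chosen without repetitions.
\end{theorem}

\begin{proof}
Let $B$ and $L$ be as in Theorem \ref{thm:partition}. Apply that theorem with $\nu=\mu_0$ to the partition and the integers provided by Lemma \ref{lem:rounding}.
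\end{proof}

If $\mu$ has atoms, repetitions can be unavoidable, as the space $\cH=\ell^2(\mathbb Z)$ shows. No point occurs more than $B$ times, however. So for $\rho>1$ the underlying set is still a sampling set, of upper density at most $\rho$.

The next theorem, together with Lemma \ref{lem:trace}, proves the positive part of Theorem \ref{thm:sub_intro}.

\begin{theorem}\label{thm:sub}
Let $\{g_\lambda\}_{\lambda\in\Lambda}$ be a weakly localized frame with $\inf_\lambda\|g_\lambda\|>0$. Suppose that $D_0^+(\Lambda)\le R$, $1<\rho<R$ and $0<\kappa<\kappa(\rho,R)$. Then there is $\Gamma\subseteq\Lambda$ with $D_0^+(\Gamma)\le\rho$ and $S_\Gamma\ge\kappa S_\Lambda$.
\end{theorem}

\begin{proof}
By continuity there is $\sigma\in(1,\rho)$ with $\kappa(\sigma,R)\ge\kappa$. Put
\[
b=\sqrt{\frac{\sigma(R-\sigma)}{R-1}}\quad\text{and}\quad a=\frac{\sigma-b}{R}.
\]
Then $0<b<\sigma$, so $0<a<1$. Moreover,
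\[
\frac{a(a+b-1)}{b}=\frac1{R^2}\Big(\sigma(R-1)+(R-\sigma)-(R-1)b-\frac{\sigma(R-\sigma)}{b}\Big)=\kappa(\sigma,R).
\]
In particular $a+b>1$. Choose a bounded partition $\{X_j\}_j$, with diameters at most $D$, such that $\mu_0(X_j)\ge2/(\rho-\sigma)$. The blocks $\Lambda\cap X_j$ are finite. Proposition \ref{prop:ab}(ii) gives $\Gamma\subseteq\Lambda$ with $S_\Gamma\ge\kappa S_\Lambda$. Summing its cardinality bound over the cells in \eqref{eq:sandwich}, we find
\[
\#(\Gamma\cap B_r(x))\le a\,\#(\Lambda\cap B_{r+D}(x))+b\sum_{\lambda\in\Lambda\cap B_{r+D}(x)}\ell_\Lambda(\lambda)+(\rho-\sigma)\,\mu_0(B_{r+D}(x)).
\]
Lemmas \ref{lem:balls} and \ref{lem:trace} now yield $D_0^+(\Gamma)\le aR+b+\rho-\sigma=\rho$.
\end{proof}

For weakly localized kernels, the upper frame bound can be kept bounded as $\rho\to1$.

\begin{theorem}\label{thm:upper}
Assume \eqref{WL}, and let $\rho>1$ and $0<\eta<1$. There is a family $\Lambda$ with $D_0^+(\Lambda)\le\rho$ such that $\{u_\lambda\}_{\lambda\in\Lambda}$ is a frame with bounds
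\[
(1-\eta)(\sqrt\rho-1)^2\quad\text{and}\quad\max\{3\rho,\,12c_1\eta^{-2}\}.
\]
If points are $\mu$-null, then $\Lambda$ can be chosen without repetitions.
\end{theorem}

\begin{proof}
Let $\delta=\min\{\eta/2,\sqrt{c_1/\rho}\}$, and apply Lemma \ref{lem:discretization} to a bounded partition whose cells have $\mu_0$-measure at least $1$. This gives a weakly localized frame $\{u_\lambda\}_{\lambda\in\Lambda_0}$ with bounds $(1-\delta)R$ and $R'=(1+\delta)R$, where $\rho<R'\le3c_1/\delta^2$. By Lemma \ref{lem:trace}, $D_0^+(\Lambda_0)\le R'$. In view of \eqref{eq:kappa}, Theorem \ref{thm:sub} applies with $\kappa=(\sqrt\rho-1)^2/R'$. The resulting subframe has the stated bounds, because $(1-\delta)/(1+\delta)\ge1-\eta$.
\end{proof}

Finally, the lower density in the conclusion of \cite[Theorem 1.5]{BV1} can be replaced by the upper density, with no additional hypothesis.

\begin{theorem}\label{thm:measure}
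Let $\{g_\lambda\}_{\lambda\in\Lambda}$ be a frame with $\|g_\lambda\|^2\ge c>0$, and suppose that it and all its subframes satisfy \eqref{eq:formulae}. Then for every $\ve>0$ there is a subframe $\{g_\gamma\}_{\gamma\in\Gamma}$ with $D_0^+(\Gamma)\le1+\ve$.
\end{theorem}

\begin{proof}
Let $B$ be an upper frame bound. Since $\ell_\Lambda(\lambda)\ge c/B$, formula \eqref{eq:formulae} gives $D_0^+(\Lambda)\le B/c$. Let $0<\eta<1$, and take a bounded partition with diameters at most $D$ and $\mu_0(X_j)\ge4/\eta$. By Corollary \ref{cor:excess} and \eqref{eq:sandwich}, some subframe satisfies
\[
\sum_{\gamma\in\Gamma\cap B_r(x)}\big(1-\ell_\Gamma(\gamma)\big)\le\eta\,\#(\Lambda\cap B_{r+D}(x))+\eta\,\mu_0(B_{r+D}(x))
\]
for all $x$ and $r$. As $D_0^-(\Gamma)=1/M^+(\Gamma)\ge1$, division by $\#(\Gamma\cap B_r(x))$ leads to
\[
\frac{1}{D_0^+(\Gamma)}=M^-(\Gamma)\ge1-\eta\Big(\frac Bc+1\Big).
\]
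A sufficiently small $\eta$ gives the claim.
\end{proof}

\section{Examples}\label{sec:examples}
We first apply the results of Section \ref{sec:main} to concrete systems, and then give the examples that show their limits.

\subsection{Exponential systems}
Let $\Omega\subseteq\R^d$ have finite positive measure. The functions in $L^2(\R^d)$ with spectrum in $\Omega$ form a reproducing kernel Hilbert space with kernel $k(x,y)=\int_\Omega e^{2\pi i(x-y)\cdot\xi}\,d\xi$. We have $k(x,x)=|\Omega|$, and \eqref{WL} holds because $k$ is a square integrable function of $x-y$. The Fourier transform, followed by complex conjugation, takes $k_\lambda$ to $e^{2\pi i\lambda\cdot}\in L^2(\Omega)$.

Theorem \ref{thm:main} therefore gives exponential frames ($\rho>1$) and Riesz sequences ($\rho<1$) with $D^\pm(\Lambda)=\rho|\Omega|$ and with any lower bound smaller than $(\sqrt\rho-1)^2|\Omega|$. Theorem \ref{thm:exp_intro} is the case $\rho=1+\ve$, $\eta=1/2$ of Theorem \ref{thm:upper}, since
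\begin{equation}\label{eq:eps}
(\sqrt{1+\ve}-1)^2\ge\ve^2/6,\qquad0<\ve\le1 .
\end{equation}

\subsection{Gabor systems and coherent systems}
Let $X$ be a noncompact, second countable, compactly generated locally compact group of polynomial growth. Equip it with Haar measure and a periodic metric in the sense of \cite{Breuillard}, for example a word metric or the Euclidean metric on $\R^{2d}$. The assumptions of Section \ref{sec:rkhs} then hold; see \cite[Corollary 1.6]{Breuillard} and \cite[Section 6.3]{BV1}. Let $\pi$ be a projective unitary representation of $X$ on a nonzero separable Hilbert space $\cH_\pi$. A vector $g$ is \emph{admissible} if $f\mapsto\langle f,\pi(\cdot)g\rangle$ is an isometry into $L^2(X)$.

\begin{theorem}\label{thm:coherent}
Let $g\in\cH_\pi$ be admissible.
\begin{enumerate}[(i)]
\item For $\rho>0$, $\rho\ne1$, and $0<A<(\sqrt\rho-1)^2$, there is a family $\Lambda$ with $D^\pm(\Lambda)=\rho\|g\|^2$ such that $\{\pi(\lambda)g\}_{\lambda\in\Lambda}$ is a frame (if $\rho>1$) or a Riesz sequence (if $\rho<1$) with lower bound $A\|g\|^2$.
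\item For $0<\ve\le1$, every frame $\{\pi(\lambda)g\}_{\lambda\in\Lambda}$ with bounds $A$ and $B$ has a subframe with $D^+(\Gamma)\le(1+\ve)\|g\|^2$ and lower bound $\ve^2\|g\|^2A/(6B)$.
\end{enumerate}
\end{theorem}

\begin{proof}
The range of the isometry is a reproducing kernel Hilbert space in which $k_x$ is the image of $\pi(x)g$. Hence $k(x,x)=\|g\|^2$ and $|k(x,y)|=|\langle g,\pi(x^{-1}y)g\rangle|$, so \eqref{DC} and \eqref{WL} hold. Part (i) is Theorem \ref{thm:main}. For (ii), Lemma \ref{lem:trace} gives $D_0^+(\Lambda)\le R:=B/\|g\|^2$, and $R\ge1$. If $R\le1+\ve$, take $\Gamma=\Lambda$. Otherwise use Theorem \ref{thm:sub} with $\kappa=\ve^2/(6R)$, which is allowed by \eqref{eq:kappa} and \eqref{eq:eps}.
\end{proof}

In contrast to \cite[Section 6.3]{BV1}, no condition on local maximal functions of the matrix coefficients is imposed. For the time-frequency shifts on $L^2(\R^d)$ every unit vector is admissible, so Theorem \ref{thm:coherent} covers Gabor systems with arbitrary windows.

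\subsection{Spectral subspaces of elliptic differential operators}
Consider the operator $-\sum_{j,k}\partial_ja_{jk}\partial_k$ on $L^2(\R^d)$, where the matrix $(a_{jk})$ is Hermitian, uniformly positive definite and has entries in $C_b^\infty(\R^d)$. Its spectral subspace for an interval $[0,\Omega]$, $\Omega>0$, is a reproducing kernel Hilbert space satisfying \eqref{DC}; see \cite[Lemma 2.1 and Proposition 2.2]{GK}. Theorem \ref{thm:main_intro} thus applies to it. The slow oscillation of the coefficients, which is assumed in \cite[Section 6.4]{BV1} in order to obtain \eqref{WL} and \eqref{HAP}, is not needed.

\subsection{Optimality of the lower bounds}
The extremal spaces are direct sums of copies of a random finite frame. We shall use one elementary estimate twice. Let $\beta>0$ and $f(t)=(\beta-t)_+$. The function $s\mapsto f(s^2)$ is $2\sqrt\beta$-Lipschitz. So the Hoffman--Wielandt inequality for singular values gives
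\begin{equation}\label{eq:lipschitz}
|\tr f(YY^*)-\tr f(ZZ^*)|\le2\sqrt{\beta n}\,\|Y-Z\|_{\mathrm{HS}}
\end{equation}
for matrices $Y,Z$ of the same size with $n$ rows.

\begin{lemma}\label{lem:gauss}
Let $\rho>0$, $\rho\ne1$, and $A>(\sqrt\rho-1)^2$. For all large $n$ there is a finite Parseval frame $\{v_i\}_{i=1}^m$ of nonzero vectors for $\C^n$ with the following property. No sequence of $N=\lfloor\rho n\rfloor$ of the vectors $v_i/\|v_i\|$, with repetitions allowed, is a frame for $\C^n$ or a Riesz sequence with lower bound $A$.
\end{lemma}

\begin{proof}
Choose $0<\delta<1$ so small that $\beta:=A(1-\delta)^2/(1+\delta)>(\sqrt\rho-1)^2$, and then an integer $R$ with $(1\pm R^{-1/2})^2\in(1-\delta,1+\delta)$. Let $m=Rn$, and let $g_1,\dots,g_m$ be independent centered Gaussian vectors in $\R^n$ with covariance $\Id/n$. Put $S=\sum_ig_ig_i^*$. By the standard estimates for norms and extreme singular values \cite[Theorem II.13]{DS}, the event
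\begin{equation}\label{eq:event}
\min_i\|g_i\|^2\ge1-\delta,\qquad(1-\delta)R\,\Id\le S\le(1+\delta)R\,\Id
\end{equation}
has probability tending to $1$. On this event we let $v_i=S^{-1/2}g_i$.

\medskip\noindent\textbf{Step 1.}
Describe a sequence of $N$ indices by its multiplicities $w=(w_1,\dots,w_m)$. With $f(t)=(\beta-t)_+$, put
\[
F_w=\tr f\Big(\sum_iw_ig_ig_i^*\Big).
\]
Suppose that \eqref{eq:event} holds and that the corresponding vectors $v_i/\|v_i\|$ form a frame or a Riesz sequence with lower bound $A$. Since $\|v_i\|^2\ge(1-\delta)/((1+\delta)R)$, the corresponding vectors $g_i=S^{1/2}v_i$ then form a system of the same kind with lower bound $\beta$. So $\sum_iw_ig_ig_i^*$ has $\min\{n,N\}$ eigenvalues that are at least $\beta$, and its other eigenvalues vanish. This means that
\begin{equation}\label{eq:bad}
F_w=\beta(n-N)_+ .
\end{equation}
There are at most $2^{m+N}$ choices of $w$. It therefore suffices to bound the probability of \eqref{eq:bad} by $\exp(-cn^{3/2})$, with $c>0$ independent of $w$ and $n$.

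\medskip\noindent\textbf{Step 2.}
We estimate $\E F_w$. Take independent copies $g_{i,l}$, $1\le l\le w_i$, of $g_1$, and let $W=\sum_{i,l}g_{i,l}g_{i,l}^*$. This is a Wishart matrix with $N$ samples. It is the average, over all choices of $l_i\in\{1,\dots,w_i\}$, of the matrices $\sum_{i:\,w_i>0}w_ig_{i,l_i}g_{i,l_i}^*$. Since $f$ is convex, so is $\tr f$, and hence $\E F_w\ge\E\tr f(W)$. By the Marchenko--Pastur theorem \cite{MP}, with $t_\pm=(\sqrt\rho\pm1)^2$,
\[
\lim_{n\to\infty}\frac1n\,\E\tr f(W)=\beta(1-\rho)_++\int_{t_-}^{t_+}f(t)\frac{\sqrt{(t_+-t)(t-t_-)}}{2\pi t}\,dt .
\]
The integral is positive because $\beta>t_-$. Call it $4\gamma$. For large $n$ and all $w$, we obtain $\E F_w\ge\beta(n-N)_++3\gamma n$.

\medskip\noindent\textbf{Step 3.}
Let $w'$ be obtained from $w$ by replacing all entries larger than $\sqrt n$ with $0$. This changes $\sum_iw_ig_ig_i^*$ by a matrix of rank at most $\rho\sqrt n$. On $[0,\infty)$ the function $f$ is monotone with values in $[0,\beta]$, so eigenvalue interlacing gives $|F_w-F_{w'}|\le\beta\rho\sqrt n\le\gamma n$ for large $n$. Thus \eqref{eq:bad} implies $F_{w'}\le\E F_{w'}-\gamma n$. By \eqref{eq:lipschitz}, $F_{w'}$ is a $2\sqrt\beta\,n^{1/4}$-Lipschitz function of the standard Gaussian vector $(\sqrt n\,g_i)_{i\le m}$. By Gaussian concentration, the last event has probability at most $\exp(-\gamma^2n^{3/2}/(8\beta))$.
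\end{proof}

\begin{lemma}\label{lem:haar}
Let $1<\rho<R$ and $\kappa>\kappa(\rho,R)$. For all large $n$ there is a Parseval frame of $m=\lfloor Rn\rfloor$ nonzero vectors for $\C^n$ such that no $N=\lfloor\rho n\rfloor$ of them form a frame with lower bound $\kappa$.
\end{lemma}

\begin{proof}
Let $U$ be a Haar distributed unitary $m\times m$ matrix, and let $v_1,\dots,v_m$ be the columns of the matrix formed by its first $n$ rows. They form a Parseval frame and are almost surely nonzero. With $f(t)=(\kappa-t)_+$, put $F_J=\tr f(\sum_{i\in J}v_iv_i^*)$ for $\#J=N$.

The mean eigenvalue distribution of $\sum_{i\in J}v_iv_i^*$ does not depend on $J$. It converges weakly to the Wachter law with parameters $p=1/R$ and $q=\rho/R$; see \cite{Wachter,Collins}. The minimum of the support of this law is
\[
\big(\sqrt{q(1-p)}-\sqrt{p(1-q)}\big)^2=\kappa(\rho,R).
\]
Hence $\E F_J\ge\gamma n$ for some $\gamma>0$ and all large $n$. A function on the unitary group that is $L$-Lipschitz for the Hilbert--Schmidt norm falls below its mean by $t$ or more with probability at most $\exp(-cmt^2/L^2)$, where $c>0$ is absolute \cite[Corollary 17]{MM}. By \eqref{eq:lipschitz}, the probability that $F_J=0$ is therefore at most $\exp(-c\gamma^2mn/(4\kappa))$. There are at most $2^m$ sets $J$. So for large $n$ some $U$ has $F_J>0$ for all of them.
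\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:sharp_intro} and of the last assertion of Theorem \ref{thm:sub_intro}]
Let $\{v_i\}_{i=1}^m$ be a Parseval frame of nonzero vectors for $\C^n$, and let $\theta_1,\dots,\theta_m>0$ have sum $1$. Split each cube $Q_z=z+[0,1)^d$, $z\in\mathbb Z^d$, into pieces $Q_{z,i}$ of measure $\theta_i$. Define
\[
\varphi_x=\theta_i^{-1/2}\,v_i\otimes e_z\in\C^n\otimes\ell^2(\mathbb Z^d),\qquad x\in Q_{z,i}.
\]
The map $h\mapsto(\langle h,\varphi_x\rangle)_{x\in\R^d}$ is an isometry onto a reproducing kernel Hilbert space $\cH\subseteq L^2(\R^d)$, and it takes $\varphi_x$ to $k_x$. We have $k(x,x)=\|v_i\|^2/\theta_i$ on $Q_{z,i}$, so \eqref{DC} holds and $\mu_0(Q_z)=n$. The kernel vanishes unless both points lie in the same cube, so \eqref{WL} and \eqref{HAP} hold. The space $\cH$ is the orthogonal sum of one copy of $\C^n$ for each cube.

For Theorem \ref{thm:sharp_intro}, take the frame of Lemma \ref{lem:gauss} and $\theta_i=\|v_i\|^2/n$, so that $k(x,x)=n$. A frame $\{u_\lambda\}_{\lambda\in\Lambda}$ with lower bound $A$ must have at least $N+1>\rho n$ points in every cube, since adding vectors preserves a lower frame bound. A Riesz sequence with lower bound $A$ has at most $N-1<\rho n$ points in every cube. The density bounds follow from \eqref{eq:cells}.

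For Theorem \ref{thm:sub_intro}, take the frame of Lemma \ref{lem:haar} and $\theta_i=1/m$. Let $\Lambda$ consist of one point from each $Q_{z,i}$. Then $\{k_\lambda\}_{\lambda\in\Lambda}$ has frame bounds $A=B=m$, and $D_0^+(\Lambda)=m/n\le R$. A subframe with lower bound $\kappa m$ has at least $N+1$ points in every cube, so even its lower density exceeds $\rho$.
\end{proof}

\subsection{A frame whose redundancy cannot be lowered}
For an abstract frame, the redundancy of \cite{BL} is computed along an exhaustion of the index set by finite sets. If a subframe is given the induced exhaustion, then the question of Balan and Landau has a negative answer in general.

\begin{proposition}\label{prop:BL}
There is a frame $\{g_i\}_{i\in\N}$ with $1\le\|g_i\|^2\le2$ such that every subframe $\{g_i\}_{i\in J}$ satisfies
\[
\lim_{n\to\infty}\frac1{\#(J\cap[1,n])}\sum_{i\in J\cap[1,n]}\ell_J(i)=\frac12 .
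\]
\end{proposition}

\begin{proof}
For $m\in\N$, let $\cH_m$ have an orthonormal basis consisting of $e_m$ and $e_{m,k,l}$, $1\le k,l\le m$. Put
\[
f_{m,k}=m^{-1/2}\Big(e_m+\sum_{l=1}^me_{m,k,l}\Big),\qquad1\le k\le m.
\]
The vectors $f_{m,k}$ and $e_{m,k,l}$ together have Bessel bound $3$ in $\bigoplus_m\cH_m$. Their synthesis operator has a bounded right inverse, because the coefficients in
\[
e_m=m^{-1/2}\sum_kf_{m,k}-m^{-1}\sum_{k,l}e_{m,k,l}
\]
have norm $\sqrt2$. So they form a frame. Enumerate it by placing the $e_{m,k,l}$ at the perfect squares and the $f_{m,k}$, in lexicographic order, at the other positive integers.

Consider a subframe with lower bound $A$. Testing on $e_m$ shows that it contains $n_m\ge Am$ of the vectors $f_{m,k}$. Testing on $e_{m,k,l}$ shows that it contains all the $e_{m,k,l}$ when $m>1/A$. For such $m$, the linear relations among its vectors in $\cH_m$ are those with coefficients $c_k$ at $f_{m,k}$ and $-m^{-1/2}c_k$ at $e_{m,k,l}$, where $k$ runs through the $n_m$ retained indices and $\sum_kc_k=0$. Such a coefficient vector has squared norm $2\sum_k|c_k|^2$. The number $1-\ell_J(i)$ is the $i$th diagonal entry of the orthogonal projection onto the space of relations. Hence
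\[
\ell_J(i)=1-\frac12\Big(1-\frac1{n_m}\Big)\quad\text{if }i\in J\text{ and }g_i=f_{m,k},
\]
and this tends to $1/2$ as $m\to\infty$. Finally, $J\cap[1,n]$ has at least $An-O(\sqrt n)$ elements, of which at most $\sqrt n$ are squares. The claim follows.
\end{proof}

\end{document}
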